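\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{corollary}{Corollary}
 \newtheorem{proposition}{Proposition}
 \newtheorem{lemma}{Lemma}
}
\DeclareMathOperator{\re}{Re}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[On the constant factor in a sieve problem]{On the constant factor in a sieve problem without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B(x)$ count the integers up to $x$ in which each prime factor is at most $\theta$ of the part formed by the smaller primes. We show that $B(x)\log x/x$ has a limit, finite or infinite, whenever $\theta(n)\gg n$, and that Weingartner's series gives its value. For arbitrary $\theta$, we find a necessary and sufficient condition for this formula to hold, and a corrected formula which holds whenever a finite limit exists.
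\end{abstract}

\maketitle

\section{Introduction}

Weingartner \cite{CFAE} found a series for the constant factor in the asymptotic count of the practical numbers, and of a family of similar sequences depending on an arithmetic function $\theta$. His formula is known to hold when $\theta(n)$ lies between $n$ and a slightly larger regular function. In this paper we determine its exact range of validity.

Given a real-valued arithmetic function $\theta$, let $\cB=\cB_\theta$ consist of $1$ and the integers $p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with primes $p_1<\dots<p_k$, such that
$$p_i\le\theta\big(p_1^{\alpha_1}\cdots p_{i-1}^{\alpha_{i-1}}\big)\qquad(1\le i\le k).$$
Let $B(x)=B_\theta(x)$ be the counting function of $\cB$. The choice $\theta(n)=\sigma(n)+1$ gives the practical numbers, and $\theta(n)=tn$ gives the integers with $t$-dense divisors. As in \cite{SPA}, we always normalize $\theta$ so that
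$$\theta(1)\ge2,\qquad\theta(n)\ge P^+(n)\quad(n\ge2),$$
where $P^+(n)$ is the largest prime factor of $n$. This only excludes $\cB=\{1\}$. \emph{Sums and maxima over $n$ are restricted to $n\in\cB$}, and $p$ denotes a prime. With $\gamma$ denoting Euler's constant, put $C=1/(1-e^{-\gamma})$,
$$\rho(n)=\frac1n\prod_{p\le\theta(n)}\Big(1-\frac1p\Big),\qquad a(n)=\rho(n)\Bigg(\sum_{p\le\theta(n)}\frac{\log p}{p-1}-\log n\Bigg),$$
and
\begin{equation}\label{series}
c_\theta(x)=C\sum_{n\le x}a(n),\qquad c_\theta=C\sum_{n\ge1}a(n).
\end{equation}
Theorem 1 of \cite{CFAE}, which builds on \cite[Thm. 1.2]{PDD}, shows that
\begin{equation}\label{limit}
\lim_{x\to\infty}\frac{B(x)\log x}{x}=c_\theta
\end{equation}
if $n\le\theta(n)\ll n(\log 2n)(\log\log3n)^{-1-\varepsilon}$. The widest range obtained since then appears to be that of \cite[Thm. 4]{MND}. It assumes $n\le\theta(n)\le nf(n)$, where $f$ is non-decreasing, $\log f(x)/\log x$ is eventually decreasing, and
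$$f(x)\ll\exp\Big(\frac{\log x}{(\log\log x)(\log\log\log x)^3}\Big).$$
The conclusion is
\begin{equation}\label{known}
B(x)=\frac{c_\theta x}{\log x}\big\{1+O(E(x))\big\},\qquad E(x)=\int_x^\infty\frac{\log f(y)}{y\log^2y}\,dy.
\end{equation}
For estimates of $B(x)$ when $\theta(n)$ grows like a fixed power of $n$, see \cite{SW,SPA}.

Our first result requires neither an upper bound nor any regularity.

\begin{theorem}\label{thm1}
If $\theta(n)\gg n$, then \eqref{limit} holds, with $0<c_\theta\le\infty$. More generally, \eqref{limit} holds, with $0\le c_\theta\le\infty$, for every $\theta$ such that the positive terms or the negative terms of the series \eqref{series} have a finite sum.
\end{theorem}

Thus, when $\theta(n)\gg n$, the bound $B(x)\ll x/\log x$ along one unbounded sequence of $x$ already implies $B(x)\sim c_\theta x/\log x$. The next theorem includes conditionally convergent series, summed in order of increasing $n$.

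\begin{theorem}\label{thm2}
Let $\theta$ be arbitrary and assume that the series \eqref{series} converges. Then \eqref{limit} holds if and only if
\begin{equation}\label{cond}
\lim_{x\to\infty}\ \sum_{\substack{n\le x^2\\ n\theta(n)>x}}|a(n)|=0.
\end{equation}
Conversely, if \eqref{cond} holds and $B(x)\log x/x$ has a finite limit, then the series converges.
\end{theorem}

\subsection{The case $\theta(n)\ge n$}
The series \eqref{series} involves the set $\cB$. For two natural classes, its convergence can be read off from $\theta$ alone.

\begin{corollary}\label{cor1}
Let $\theta$ be non-decreasing and $\theta(n)\ge n$. The limit \eqref{limit} is finite if and only if
$$\sum_{m=2}^\infty\frac{\log(\theta(m)/m)}{m\log^2m}<\infty.$$
\end{corollary}

\begin{corollary}\label{cor2}
Let $n\le\theta(n)\asymp ng(n)$, where $g\ge1$ is multiplicative. The limit \eqref{limit} is finite if and only if
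$$\sum_p\sum_{k\ge1}\frac{\log g(p^k)}{p^k\log p}<\infty.$$
\end{corollary}

For example, $B(x)\sim c_\theta x/\log x$ if $\theta(n)=2n\sum_{d|n}1$ or if $\theta(n)=2n^2/\prod_{p|n}p$. Neither function is covered by \eqref{known}, and the second equals $n^2$ at every power of $2$ greater than $1$.

We also obtain the order of magnitude of $B(x)$, whether or not the series converges.

\begin{corollary}\label{cor3}
Uniformly for $x\ge2$ and for all $\theta$ with $\theta(n)\ge n$,
$$B(x)\asymp\frac{x}{\log x}\sum_{n\le x}\frac{1+\log(\theta(n)/n)}{n\log\theta(n)}.$$
\end{corollary}

When $\theta(n)=tn$ and $x\ge t\ge2$, the sum is $\asymp\log t$, and this is the estimate of Saias \cite[Thm. 1]{Saias}.

\subsection{Conditional convergence}
Condition \eqref{cond} is automatic if $\theta$ is not too large.

\begin{corollary}\label{cor4}
If $\theta(n)\le n^{1+o(1)}$ and the series \eqref{series} converges, then \eqref{limit} holds.
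\end{corollary}

The exponent $1+o(1)$ cannot be replaced by any constant $\alpha>1$. Let $\cD$ be the set corresponding to $\theta(n)=2n$. Its counting function satisfies $D(x)\sim c_2x/\log x$, where $c_2=1.2248...$ by \cite[Cor. 2]{CFAE}.

\begin{proposition}\label{example}
Let $\alpha>1$. Put $\theta(n)=(2n)^\alpha$ for $n\in\cD$ and $\theta(n)=P^+(n)$ otherwise. Then the series \eqref{series} converges, and
$$c_\theta=c_2+\frac{c_2}{e^\gamma-1}\Big(\log\frac{4\alpha}{\alpha+1}-\frac{\log(\alpha+1)}{\alpha}\Big)<c_2(1+\log\alpha)=\lim_{x\to\infty}\frac{B(x)\log x}{x}.$$
\end{proposition}

The discrepancy can be evaluated in general. Let $I(s)=\int_0^s(1-e^{-t})\,dt/t$, and define $J(w)$ for $w>0$ by
\begin{equation}\label{Jdef}
J(1)=J'(1)=0,\qquad J''(w)=\frac1{e^\gamma-1}\int_0^\infty e^{-ws}\big(e^{I(s)}-1-s\big)\,ds.
\end{equation}
We will see that $J(w)\ge 0$ and $J(w)\asymp w-1-\log w$. Put
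$$W(x)=\sum_{2\le n\le x}\frac{J(w_n(x))}{n},\qquad w_n(x)=\frac{\log n}{\log\min(\theta(n),x)}.$$

\begin{theorem}\label{thm3}
Let $\theta$ be arbitrary. If $B(x)\log x/x$ has a finite limit $c$, then
$$c=\lim_{x\to\infty}\frac1{\log\log x}\Big(\int_e^x\frac{c_\theta(y)}{y\log y}\,dy+W(x)\Big).$$
In particular, if the series \eqref{series} also converges, then
$$c=c_\theta+\lim_{x\to\infty}\frac{W(x)}{\log\log x}\ge c_\theta.$$
\end{theorem}

\subsection{The case $\theta(n)=n^{1+o(1)}$}
Here the partial sums give an asymptotic formula, even if they diverge or tend to zero. Write
$$\Delta(n)=1+|\log(\theta(n)/n)|,\qquad h(x)=\max_{n\le x}\Delta(n).$$

\begin{theorem}\label{thm4}
If $\theta(n)=n^{1+o(1)}$, so that $h(x)=o(\log x)$, then for large $x$
$$B(x)=\frac{c_\theta(x)\,x}{\log x}\Big\{1+O_\theta\Big(\frac{h(x)}{\log x}\Big)\Big\}.$$
Moreover, $c_\theta(y)\sim c_\theta(x)$ as $x\to\infty$, uniformly for $x\le y\le x^2$.
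\end{theorem}

This refines \eqref{known}, under whose hypotheses $h(x)/\log x$ and $c_\theta-c_\theta(x)$ are both $O(E(x))$. For instance, if $\log(\theta(n)/n)\sim\log n/(\log\log n)^2$, the relative error in \eqref{known} has exact order $1/\log\log x$, while that in Theorem \ref{thm4} is $O((\log\log x)^{-2})$.

All four theorems rest on Proposition \ref{main} below, an estimate for $B(x)$ which is uniform in $\theta$. The functional equation behind it, and its inversion by means of the function $d(v)$, are taken from \cite{PDD}. The observation that $a(n)$ is the derivative of an Euler product is from \cite{CFAE}. What is new is that we invert the contribution of each $n\in\cB$ separately. This produces the terms $a(n)$ directly and needs no prior bound for $B(x)$.

One may view $\rho(n)$ as the distribution of a random integer, built one prime at a time and stopped according to $\theta$. The series \eqref{series} then measures the failure of Wald's identity. The form of Theorems \ref{thm1} and \ref{thm4} was suggested by results on stopping times due to Novikov \cite{Nov} and to Denisov, Sakhanenko and Wachtel \cite{DSW}, although our proofs do not use them.

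\section{A uniform estimate for $B(x)$}

Implied constants in this section are absolute. From now on we abbreviate
$$T=\log x,\quad \ell=\log n,\quad\lambda=\log\theta(n),\quad\Lambda=\ell+\lambda,\quad\Delta=\Delta(n),$$
and define
\begin{gather*}
G(x)=\frac{B(x)\log x}{x},\qquad b(n)=\frac{\Delta}{n\lambda},\\
A(x)=\sum_{n\le x}b(n),\qquad R(x)=\sum_{n\le x}b(n)\min(1,\Lambda/T)^2.
\end{gather*}
Note that $A(x)\ge b(1)\ge1$. Mertens' estimates give
\begin{equation}\label{mertens}
\rho(n)=\frac{e^{-\gamma}+O(1/\lambda)}{n\lambda}\asymp\frac1{n\lambda},\qquad a(n)=\rho(n)\big(\lambda-\ell+O(1)\big),
\end{equation}
and hence $b(n)\asymp|a(n)|+\rho(n)$. Since $\lambda\le\ell+\Delta$, we have
\begin{equation}\label{blower}
\frac1n\min(1,\Delta/T)\le2b(n)\qquad(n\le x).
\end{equation}

\begin{proposition}\label{main}
For every $\theta$, $x\ge e$ and $1/\log x\le\eta\le1$,
$$G(x)=c_\theta(x)+O\big(R(x)+\eta M(x)+S_\eta(x)\big),$$
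where
$$M(x)=\sup_{x^{1/4}\le y\le x}G(y),\qquad S_\eta(x)=\sum_{\substack{x^{1/4}<n\le x\\ \Delta(n)>\eta\log x}}\frac1n\ll\frac{R(x)}{\eta}.$$
\end{proposition}

We first collect the known results that we need. Let $\Phi(x,y)$ be the number of positive integers up to $x$ with no prime factor $\le y$, and let
$$Z_n(s)=n^{-s}\prod_{p\le\theta(n)}(1-p^{-s}),$$
so that $Z_n(1)=\rho(n)$ and $Z_n'(1)=a(n)$.

\begin{lemma}\label{ident}
The following hold for every $\theta$.
\begin{enumerate}
\item[(i)] $\lfloor x\rfloor=\sum_{n\le x}\Phi(x/n,\theta(n))$.
\item[(ii)] $\sum_n\rho(n)\le1$, with equality if and only if $B(x)=o(x)$.
\item[(iii)] $\sum_nZ_n(s)=1$ for $\re(s)>1$.
\item[(iv)] If $B(x)=o(x)$ and $k\ge1$, then $\sum_{p^k\|n}\rho(n)=(1-1/p)p^{-k}\sum_{\theta(n)\ge p}\rho(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 2.3]{PDD}, \cite[Thm. 1]{SPA}, \cite[Lemma 1]{CFAE} and \cite[Lemma 2]{CFP}, respectively.
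\end{proof}

Let $\omega(u)$ be Buchstab's function, with $\omega(u)=0$ for $u<1$, and put $\omega_0(u)=\omega(u)-e^{-\gamma}$. Its only discontinuity is a jump of size $1$ at $u=1$. By \cite[Lemma 2.1]{PDD}, $|\omega_0(u)|$ and $|\omega'(u)|$ are at most $1/\Gamma(u+1)$ for $u\ge0$. The Laplace transform of $\omega$ (see \cite[Ch. III.6]{Ten}) gives, for $s>0$,
\begin{equation}\label{laplace}
\int_0^\infty\omega_0(u)e^{-su}\,du=e^{-\gamma}\,\frac{e^{I(s)}-1}{s}-1,\qquad\int_0^\infty\omega_0(u)\,du=e^{-\gamma}-1.
\end{equation}
Lemma 2 of \cite{MND} states that, for $x\ge1$, $y\ge2$ and $u=\log x/\log y$,
\begin{equation}\label{Phi}
\Phi(x,y)=1+x\prod_{p\le y}\Big(1-\frac1p\Big)+\frac{x}{\log y}\Big\{\omega_0(u)-\frac yx\mathbf 1_{x\ge y}+O\Big(\frac{e^{-u/3}}{\log y}\Big)\Big\}.
\end{equation}
Finally, let $d(v)$ be defined by
\begin{equation}\label{ddef}
d(v)=1-\int_0^v\frac{d(u)}{u+1}\,\omega\Big(\frac{v-u}{u+1}\Big)\,du\qquad(v\ge0).
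\end{equation}
By Theorem 1 and Corollary 5 of \cite{IDD3} (see also \cite[Sec. 3]{PDD}), $d(v)\to0$ as $v\to\infty$ and
\begin{equation}\label{beta}
\beta(v):=-v^2d'(v-1)=C+O(v^{-2})\qquad(v\ge1).
\end{equation}
Define two operators by
$$\cK f(t)=\int_0^tf(u)\,\omega\Big(\frac tu-1\Big)\frac{du}{u},\qquad\cL f(T)=Tf(T)-\int_0^Tf(t)\beta(T/t)\,dt.$$

\begin{lemma}\label{invert}
The operator $\cL$ annihilates constants. If $f$ is measurable, locally bounded and zero near $0$, then $\cL(f+\cK f)(T)=Tf(T)$.
\end{lemma}

\begin{proof}
The first claim follows from $\int_1^\infty\beta(v)v^{-2}\,dv=d(0)=1$. For $z\ge0$, let $\Omega(z)=\omega(e^z-1)$ and $d_1(z)=d(e^z-1)$. Then \eqref{ddef} reads $d_1+d_1*\Omega=1$, so $d_1$ is locally Lipschitz and $d_1'+\Omega+d_1'*\Omega=0$ almost everywhere. In the variable $z=\log T$, the maps $f\mapsto f+\cK f$ and $f\mapsto T^{-1}\cL f$ are $f\mapsto f+\Omega*f$ and $f\mapsto f+d_1'*f$. They are therefore inverse to each other.
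\end{proof}

For $t\ge0$, let $e_n(t)=e^{-t}\mathbf 1_{t\ge\ell}$ and $\phi_n(t)=e^{-t}\Phi(e^t/n,\theta(n))-e_n(t)$. Put
$$E_1(t)=e^{-t}(\lfloor e^t\rfloor-1)-\phi_1(t),\qquad E_n=\cK e_n-\phi_n\quad(n\ge2),$$
and $H_n=E_n-E_n(\infty)$. Let $F_n=\cL E_n=\cL H_n$, which vanishes for $T<\ell$. By Lemma \ref{ident}(i), the function $f(t)=e^{-t}(B(e^t)-1)=\sum_{n\ge2}e_n(t)$ satisfies $f+\cK f=\sum_{n\ge1}E_n$. Lemma \ref{invert} yields the identity
\begin{equation}\label{exact}
G(x)=Te^{-T}+\sum_{n\le x}F_n(T).
\end{equation}

To describe $H_n$, we write $\tilde a(n)=a(n)-(1-\gamma)\rho(n)$ and
$$\psi_\tau(t)=\frac1\tau\,\omega_0\Big(\frac{t-\ell}{\tau}\Big),\qquad\xi_\tau(t)=\frac1{\tau^2}\Big(1+\frac{t}{\ell+\tau}\Big)^{-4}+\frac1\tau e^{-|t-\ell-\tau|/2}.$$
Since $1+(t-\ell)/\tau\ge t/(\ell+\tau)$ for $t\ge\ell$, we have
\begin{equation}\label{crude}
|\psi_\tau(t)|+\xi_\tau(t)\ll\frac1\tau\Big(1+\frac t{\ell+\tau}\Big)^{-4}\qquad(t\ge0,\ \tau\ge\log2).
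\end{equation}
Using \eqref{Phi} for $t\ge\ell$ and \eqref{mertens} for $t<\ell$, we find that
\begin{equation}\label{phin}
n\big(\phi_n(t)-\rho(n)\big)=\psi_\lambda(t)+O(\xi_\lambda(t))\qquad(n\ge1,\ t\ge0).
\end{equation}

\begin{lemma}\label{Hlem}
We have $\int_0^\infty H_1(t)\,dt=-\tilde a(1)-(1-\gamma)$. For $n\ge2$,
$$\int_0^\infty H_n(t)\,dt=-\tilde a(n),\qquad nH_n(t)=\psi_\ell(t)-\psi_\lambda(t)+O\big(\xi_\ell(t)+\xi_\lambda(t)\big).$$
\end{lemma}

\begin{proof}
For $s>1$,
$$\int_0^\infty\big(\phi_n(t)-\rho(n)\big)e^{-(s-1)t}\,dt=\frac{\zeta(s)Z_n(s)-n^{-s}}{s}-\frac{\rho(n)}{s-1}.$$
Since $\zeta(s)/s=1/(s-1)+\gamma-1+O(s-1)$, letting $s\to1$ gives
$$\int_0^\infty(\phi_n(t)-\rho(n))\,dt=\tilde a(n)-1/n.$$
The claim for $n=1$ follows, because $\int_0^\infty(e^{-t}(\lfloor e^t\rfloor-1)-1)\,dt=\gamma-2$.

For $n\ge2$, put $\chi(u)=u^{-1}\omega_0(t/u-1)$. Then
\begin{equation}\label{Ken}
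n\big(\cK e_n(t)-\cK e_n(\infty)\big)=\int_0^\infty e^{-v}\chi(\ell+v)\,dv=\psi_\ell(t)+\int_0^\infty e^{-v}\,d\chi(\ell+v).
\end{equation}
By \eqref{laplace}, the integral of $\chi(u)$ over $t\ge0$ is $\int_{-1}^\infty\omega_0=-1$ for every $u$. This gives the value of $\int_0^\infty H_n$. The function $\chi$ has a jump of size $2/t$ at $u=t/2$, and elsewhere
$$\chi'(\ell+v)\ll(\ell+v)^{-2}\Big(1+\frac t{\ell+v}\Big)^{-4}\ll(1+v)^4\ell^{-2}\Big(1+\frac t\ell\Big)^{-4}.$$
Hence the last integral in \eqref{Ken} is $O(\xi_\ell(t))$, and \eqref{phin} completes the proof.
\end{proof}

\begin{lemma}\label{Flem}
For $n\ge2$ and $T\ge\ell$,
$$F_n(T)-C\tilde a(n)\ll\min(1,\Lambda/T)^2\Big\{b(n)+\frac1n\exp\Big(-\frac{|T-2\ell|}{4\Delta}\Big)\Big\}.$$
\end{lemma}

\begin{proof}
By \eqref{beta},
\begin{equation}\label{Lbound}
F_n(T)+C\int_0^\infty H_n(t)\,dt\ll T|H_n(T)|+\int_0^\infty|H_n(t)|\min(1,t/T)^2\,dt.
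\end{equation}
If $H_n(t)$ is replaced by $(1+t/L)^{-4}$, the right-hand side is $\ll L\min(1,L/T)^2$. Lemma \ref{Hlem} and \eqref{crude} therefore give
$$F_n(T)-C\tilde a(n)\ll\frac{\Lambda}{n\lambda}\min(1,\Lambda/T)^2.$$
This suffices if $|\lambda-\ell|>\ell/2$, since then $\Lambda\le5\Delta$.

Now let $|\lambda-\ell|\le\ell/2$, so that $\Delta\ll\ell\asymp\lambda$. For $\tau$ between $\ell$ and $\lambda$, the function $\tau\mapsto\psi_\tau(t)$ has derivative $\ll\ell^{-2}(1+t/\ell)^{-4}$, apart from a possible jump of size $\ll1/\ell$ at $\tau=t-\ell$. The jump occurs only if $|t-2\ell|\le\Delta$. By Lemma \ref{Hlem},
\begin{align*}
nH_n(t)&\ll\frac\Delta{\ell^2}\Big(1+\frac t\ell\Big)^{-4}+\frac1\ell\exp\Big(-\frac{|t-2\ell|}{2\Delta}\Big)\\
&\ll\Big(1+\frac t\ell\Big)^{-4}\Big\{\frac\Delta{\ell^2}+\frac1\ell\exp\Big(-\frac{|t-2\ell|}{4\Delta}\Big)\Big\}.
\end{align*}
The integral on the right of \eqref{Lbound} is thus $\ll(\Delta/n\ell)(\ell/T)^2$, and $T|H_n(T)|$ also satisfies the required bound.
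\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For $n=1$ we use \eqref{Lbound} with $H_1(t)\ll e^{-t}+\lambda^{-1}(1+t/\lambda)^{-4}$. Then \eqref{exact} becomes
\begin{multline}\label{summed}
G(x)=c_\theta(x)+C(1-\gamma)\varepsilon(x)+\sum_{2\le n\le x}\big(F_n(T)-C\tilde a(n)\big)\\
+O\Big(\min\Big(1,\frac{\log\theta(1)}{T}\Big)^2\Big),
\end{multline}
where $\varepsilon(x)=1-\sum_{n\le x}\rho(n)$. The last term is $O(R(x))$. By Lemma \ref{ident}(i), \eqref{crude} and \eqref{phin},
$$\varepsilon(x)=\frac{B(x)+x-\lfloor x\rfloor}{x}+\sum_{n\le x}\big(\phi_n(T)-\rho(n)\big)\ll\eta M(x)+R(x).$$

It remains to sum the exponential terms in Lemma \ref{Flem}. If $n\le x^{1/4}$, the exponential is $\ll\min(1,\Delta/T)$, so these $n$ contribute $O(R(x))$ by \eqref{blower}. The $n>x^{1/4}$ with $\Delta>\eta T$ contribute at most $S_\eta(x)$, which is $\ll R(x)/\eta$ by \eqref{blower}. For the other $n$, split the range $T/4<\ell\le T$ into intervals of length $\eta T\ge1$, the last possibly shorter. On each interval, $\sum1/n\ll\eta M(x)$ by partial summation. The exponential is at most $\exp(-|T-2\ell|/(4\eta T))$, which decays geometrically as the intervals move away from $T/2$. These $n$ therefore contribute $O(\eta M(x))$.
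\end{proof}

\begin{lemma}\label{cheb}
For $x\ge e$,
$$G(x)\ll1+\sup_{e\le y\le x}\big(|c_\theta(y)|+R(y)\big)\ll A(x).$$
If $R(x)\to0$ and one of $G(x)$, $c_\theta(x)$ is bounded, then $G(x)-c_\theta(x)\to0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{main} at each $y\in[e^{1/\eta},x]$, with $\eta$ an absolute constant so small that the term $O(\eta M(y))$ is at most $\frac12\sup_{z\le x}G(z)$. For $y<e^{1/\eta}$ use $G(y)\le1/\eta$. Taking the supremum over $y$ gives the first claim. In the second claim, $G$ is now bounded in either case, so $\limsup|G(x)-c_\theta(x)|\ll\eta\sup G$ for every $\eta\in(0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Assume first that the series \eqref{series} converges absolutely. Then $\sum_nb(n)<\infty$ by Lemma \ref{ident}(ii), and $R(x)\to0$ by dominated convergence. Lemma \ref{cheb} gives \eqref{limit}, and in particular $c_\theta\ge0$.

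For any $\theta$ and $N\ge1$, define
$$\theta_N(n)=\theta(n)\quad(n\le N),\qquad\theta_N(n)=n\quad(n>N).$$
The sets $\cB_{\theta_N}$ and $\cB$ agree up to $N$. For the function $\theta_N$ we have $b(n)\ll\rho(n)$ when $n>N$. By Lemma \ref{ident}(ii), its series converges absolutely, to $c_\theta(N)+O(1)$. For later use, we note that Lemma \ref{cheb} gives
\begin{equation}\label{trunc}
B_{\theta_N}(x)\ll A(N)\frac{x}{\log x}\qquad(x\ge2).
\end{equation}
Since $c_{\theta_N}\ge0$, the partial sums $c_\theta(N)$ are bounded below. Hence, if the positive terms of \eqref{series} have a finite sum, the series converges absolutely.

Next assume that the negative terms have a finite sum and the positive terms do not. Let $\theta'=\min(\theta,\theta_N)$, so that $\cB_{\theta'}\subset\cB$, and write $\rho'$, $a'$ for the corresponding functions. For $n\in\cB_{\theta'}$ with $n>N$, we have either $\theta'(n)=n$ or $\theta'(n)=\theta(n)<n$. In both cases \eqref{mertens} shows that
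$$|a'(n)|\le\max(0,-a(n))+O(\rho'(n)).$$
The series for $\theta'$ thus converges absolutely, and
$$\liminf_{x\to\infty}G(x)\ge c_{\theta'}=c_\theta(N)+O_\theta(1).$$
Letting $N\to\infty$ gives $G(x)\to\infty$.

Finally, if $\theta(n)\ge\delta n$ with $\delta>0$, then $a(n)\ge-O_\delta(\rho(n))$, so the negative terms have a finite sum. As in \cite{SPA}, choose $k\ge1$ with $2^k\delta\ge2$. Then $2^k\cD\subset\cB$, whence
\begin{equation}\label{lower}
G(x)\gg_\delta1\qquad(x\ge2)
\end{equation}
and $c_\theta>0$.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

Let $x_j=2^{2^{j-1}}$ for $j\ge0$, and
$$Y(x)=\sum_{n\le x^2,\ n\theta(n)>x}b(n).$$
Clearly $Y(x)\le4R(x^2)$. Sorting the terms of $R(x)$ by the size of $n\theta(n)$ gives
\begin{equation}\label{RY}
R(x)\ll\sum_{i=0}^j4^{i-j}Y(x_i)\qquad(x_j\le x\le x_{j+1}).
\end{equation}
Since $\sum_{n\theta(n)>x}\rho(n)\to0$, condition \eqref{cond} is equivalent to each of $Y(x_j)\to0$ and $R(x)\to0$. Lemma \ref{cheb} now proves all of Theorem \ref{thm2} except the necessity of \eqref{cond}. We will derive this necessity, as well as Theorem \ref{thm3}, from Lemma \ref{defect}. Implied constants may now depend on $\theta$, except in estimates that concern a single $n$.

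\begin{lemma}\label{bounded}
If $G$ is bounded, then $Y$, $R$ and $c_\theta(x)$ are bounded,
$$\varepsilon(x)=\sum_{n>x}\rho(n)\ll\frac1{\log x},\qquad\text{and}\qquad\sum_{n\ge2}\frac1n\Big(\frac1\ell+\frac\ell{\lambda^2}\Big)<\infty.$$
\end{lemma}

\begin{proof}
The numbers $np$ with $n\in\cB$, $n\le x^{1/3}$, $n\theta(n)>x$ and $x^{1/3}<p\le x/n$ are distinct members of $\cB$. For large $x$, each such $n$ gives $\gg x/(n\log x)$ of them. Since also $\sum_{x^{1/3}<n\le x}1/n\ll1$, we obtain
\begin{equation}\label{active}
\sum_{n\le x<n\theta(n)}\frac1n\ll1.
\end{equation}
Let $T\ge1$, $s=1+1/T$ and $\lambda'=\min(\lambda,T)$. Standard estimates for sums over primes give $Z_n(s)\asymp n^{-s}/\lambda'$ and
$$\frac{Z_n''(s)}{Z_n(s)}=\Bigg(\ell-\sum_{p\le\theta(n)}\frac{\log p}{p^s-1}\Bigg)^2-\sum_{p\le\theta(n)}\frac{p^s\log^2p}{(p^s-1)^2}\ge\frac{\ell^2}2-O(\lambda'^2).$$
Lemma \ref{ident}(iii) implies $\sum_nZ_n''(s)=0$. With \eqref{active}, it follows that
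$$\sum_n\frac{\ell^2}{n^s\lambda'}\ll\sum_n\frac{\lambda'}{n^s}\le\sum_n\frac\ell{n^s}+\int_0^T\sum_{n\le e^t<n\theta(n)}\frac1n\,dt\ll T.$$
Hence $\sum_{x<n\le x^2}\rho(n)\ll1/T$. Summing over $x,x^2,x^4,\dots$ and using Lemma \ref{ident}(ii), we obtain the claim for $\varepsilon(x)$.

The terms of $Y(x)$ with $n\le\sqrt x$ have $\theta(n)>n$, so $b(n)\ll1/n$ and \eqref{active} applies. For the other terms, $b(n)\ll1/n+T\rho(n)$. Thus $Y$ is bounded. So is $R$, by \eqref{RY}, and so is $c_\theta(x)$, by Proposition \ref{main} with $\eta=1$.

The series $\sum1/(n\ell)$ converges because $G$ is bounded. If $\lambda>\sqrt\ell$, then $\ell/(n\lambda^2)\ll\rho(n)\sqrt\ell$, which is summable by the bound for $\varepsilon(x)$. If $\lambda\le\sqrt\ell$, then $P^+(n)\le\exp\sqrt{\log n}$. By \cite[Thm. III.5.1]{Ten} there are $\ll y\exp(-\frac12\sqrt{\log y})$ such integers up to $y$, so these terms are summable too.
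\end{proof}

We have $e^{I(s)}>1+s$ for $s>0$, since $I'(s)>1/(1+s)$. The difference is asymptotic to $s^2/4$ as $s\to0$ and to $(e^\gamma-1)s$ as $s\to\infty$. Therefore $J''(w)\asymp w^{-2}(1+w)^{-1}$, and
\begin{equation}\label{Jbounds}
0<\frac{J'(w)}{1-1/w}\asymp1,\qquad 0<J(w)\asymp w-1-\log w\qquad(w\ne1).
\end{equation}
In particular, each term of $W(x)$ is non-negative and non-decreasing in $x$.

\begin{lemma}\label{defect}
If $G$ is bounded, there are constants $\kappa$ and $K$ such that, as $x\to\infty$,
$$\int_e^x\frac{G(y)-c_\theta(y)}{y\log y}\,dy=W(x)+\kappa c_\theta(x)+K+O(R(x))+o(1).$$
\end{lemma}

\begin{proof}
By \eqref{summed} and Lemma \ref{bounded}, the left-hand side equals $\sum_{2\le n\le x}Q_n(T)$ plus a constant plus $o(1)$, where
$$Q_n(T)=\int_\ell^T\big(F_n(t)-C\tilde a(n)\big)\frac{dt}t.$$

We first evaluate $Q_n(\infty)$. Since $F_n=\cL H_n$,
$$\int_0^TF_n(t)\frac{dt}t=\int_0^TH_n(u)\Big(1-\int_1^{T/u}\beta(v)\frac{dv}v\Big)du.$$
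By \eqref{beta}, the expression in parentheses is $\kappa_0-C\log(T/u)+O(u^2/T^2)$, for an absolute constant $\kappa_0$. With Lemma \ref{Hlem}, this gives
\begin{equation}\label{Qinf}
Q_n(\infty)=-\kappa_0\tilde a(n)+C\int_0^\infty H_n(t)\log(t/\ell)\,dt.
\end{equation}
We have
$$\int_0^\infty\xi_\tau(t)|\log(t/\ell)|\,dt\ll\frac{\ell+\tau}{\tau^2}\log\Big(2+\frac\tau\ell\Big)\ll\frac1\ell+\frac\ell{\tau^2},$$
and $\int_0^\infty\psi_\tau(t)\log(t/\ell)\,dt=m(\ell/\tau)$, where
$$m(w)=e^{-\gamma}w+\int_0^\infty\omega_0(u)\log(1+u/w)\,du.$$
By \eqref{laplace} and \eqref{Jdef},
$$m''(w)=\int_0^\infty se^{-ws}\int_0^\infty\omega_0(u)(1-e^{-us})\,du\,ds=-\frac{J''(w)}{C},$$
so that $C(m(1)-m(w))=J(w)+Cm'(1)(1-w)$. Also, by \eqref{mertens}, both $a(n)$ and $\tilde a(n)$ are
\begin{equation}\label{aapprox}
\frac{e^{-\gamma}}n\Big(1-\frac\ell\lambda\Big)+O\Big(\frac{\Lambda}{n\lambda^2}\Big).
\end{equation}
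Inserting Lemma \ref{Hlem} into \eqref{Qinf}, we conclude that
$$Q_n(\infty)=\frac{J(\ell/\lambda)}n+\kappa Ca(n)+r(n),\qquad r(n)\ll\frac1n\Big(\frac1\ell+\frac\ell{\lambda^2}\Big),$$
with an absolute constant $\kappa$. The series $\sum r(n)$ converges by Lemma \ref{bounded}. It is thus enough to show that, for $2\le n\le x$,
\begin{equation}\label{QT}
Q_n(T)=\frac{J(w_n(x))}n+\kappa Ca(n)+r(n)+O\big(b(n)\min(1,\Lambda/T)^2\big).
\end{equation}

Suppose $\lambda\le2T$. Lemma \ref{Flem} and \eqref{blower} give
$$Q_n(\infty)-Q_n(T)\ll\frac{\Lambda^2}{T^2}\Big(b(n)+\frac1n\min(1,\Delta/T)\Big)\ll b(n)\frac{\Lambda^2}{T^2}.$$
If $\lambda\le T$, then $w_n(x)=\ell/\lambda$. If $T<\lambda\le2T$, then \eqref{Jbounds} gives $J(\ell/\lambda)-J(\ell/T)\ll\log(\lambda/T)\ll\Delta/\lambda$. In both cases \eqref{QT} follows.

Suppose $\lambda>2T$. Then $b(n)\asymp1/n$, and \eqref{QT} says that $Q_n(T)=J(\ell/T)/n+O(1/n)$. The previous case proves this if the value $\theta(n)$ is replaced by $x$. That replacement does not affect $F_n(t)$ for $t\le T$, since $\phi_n$ vanishes there either way. It changes $\tilde a(n)$ by $O(\ell/(nT))$, by \eqref{aapprox}, and hence changes $Q_n(T)$ by $O(\ell\log(T/\ell)/(nT))=O(1/n)$.
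\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Divide the formula of Lemma \ref{defect} by $\log\log x$, and recall that $R(x)$ and $c_\theta(x)$ are bounded by Lemma \ref{bounded}.

\subsection{The necessity of \eqref{cond}}
Assume that $G(x)$ and $c_\theta(x)$ have the same finite limit. Let $V_j=W(x_{j+1})-W(x_j)\ge0$, and fix an integer $L\ge5$. The implied constants below do not depend on $L$. Lemma \ref{defect} gives
\begin{equation}\label{VR}
\sum_{k\le j<k'}V_j\ll R(x_k)+R(x_{k'})+o(1)\qquad(k\to\infty,\ k<k'\le k+2L).
\end{equation}
In the other direction, we claim that for $0<\delta\le1$
\begin{equation}\label{YW}
Y(x)\ll\delta+\frac{W(x^4)-W(x^{1/8})}{\delta}+o(1)\qquad(x\to\infty).
\end{equation}
Indeed, let $x>\theta(1)$. A term of $Y(x)$ with $n\le x^{1/8}$ has $\theta(n)>\sqrt x$. By \eqref{Jbounds}, this $n$ contributes
$$\frac{J(2\ell/T)-J(4\ell/T)}{n}\gg\frac1n\gg b(n)$$
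to $W(x^{1/2})-W(x^{1/4})$. If $x^{1/8}<n\le x^2$ and $w=w_n(x^4)$, then
$$b(n)\le\frac1{n\lambda}+\frac{2|1-w|}n\ll\rho(n)+\frac\delta n+\frac{J(w)}{\delta n},$$
again by \eqref{Jbounds}. Summing over $n$ proves \eqref{YW}.

Since $R$ is bounded, \eqref{VR} shows that any $2L$ consecutive $V_j$ with large index have sum $O(1)$. By \eqref{YW} with $\delta=L^{-1/2}$, any $L$ consecutive $Y(x_j)$ with large index have sum $O(\sqrt L)$. The same holds for $R(x_j)$, by \eqref{RY} and the boundedness of $Y$. Thus, for large $j$, there are $k\in(j-L,j]$ and $k'\in(j,j+L]$ with $R(x_k)+R(x_{k'})\ll L^{-1/2}$. Now \eqref{VR} gives $\limsup V_j\ll L^{-1/2}$. As $L$ is arbitrary, $V_j\to0$. Then \eqref{YW} shows that $Y(x_j)\to0$, which is \eqref{cond}.

\section{Proof of Theorem \ref{thm4}}

We begin by showing that $G(x)(\log x)^{3/2}$ is unbounded. Let $n\in\cB$ be large, with $P^+(n)\le\sqrt n$. If $\sqrt n<p\le n^{0.95}$, then $np$ has the same properties, and
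$$\sum_{\sqrt n<p\le n^{0.95}}\frac{\log np}{np}=\big(\log1.9+0.45+o(1)\big)\frac{\log n}n>\frac{\log n}n.$$
We iterate this, starting from a large power of $2$. The integers obtained are distinct, so $\sum_n(\log n)/n$ diverges. This rules out $B(x)\ll x(\log x)^{-5/2}$. It follows that
$$G^*(x):=\sup_{1<y\le x}G(y)\Big(\frac{\log y}{\log x}\Big)^{3/2}$$
satisfies $G^*(x)\le2G(x)$ for some arbitrarily large $x$.

We have $\Lambda\asymp\lambda\asymp\log2n$, so
\begin{equation}\label{Rreg}
R(x)\ll\frac1{T^2}\sum_{n\le x}\frac{\Delta(n)\log2n}n.
\end{equation}
Here $\Delta(n)=o(\log n)$, $G^*(x)\gg T^{-3/2}$ and
$$\sum_{n\le x}\frac{\log^2n}n\le TG(x)+\int_0^TtG(e^t)\,dt\ll T^2G^*(x).$$
Hence $R(x)=o(G^*(x))$. We apply Proposition \ref{main} with $\eta=h(x)/\log x$, for which $S_\eta(x)=0$, to get $G(x)=c_\theta(x)+o(G^*(x))$. For $x\le y\le x^2$ we have $c_\theta(y)-c_\theta(x)\ll R(x^2)$ and $G^*(y)\ll G^*(x^2)$, so
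\begin{equation}\label{slow}
G(y)=G(x)+o(G^*(x^2))\qquad(x\le y\le x^2).
\end{equation}
If $x$ is large and $G^*(x)\le2G(x)$, then
$$G^*(x^2)\le\max\Big(2^{-3/2}G^*(x),\sup_{x\le y\le x^2}G(y)\Big)\le G(x)+o(G^*(x^2)).$$
The error in \eqref{slow} is then $o(G(x))$, and $G^*(x^2)\le2G(x^2)$. By induction, the same applies at $x^2,x^4,\dots$. We conclude that $G(y)\sim G(x)$ as $x\to\infty$ without restriction, uniformly for $x\le y\le x^2$.

This implies $G(y)\ll G(x)(\log x/\log y)^{1/2}$ for $1<y\le x$. Therefore $M(x)\ll G(x)$ and $\sum_{n\le x}(\log2n)/n\ll TG(x)$. By \eqref{Rreg}, $R(x)\ll\eta G(x)$. Proposition \ref{main} now gives $G(x)=c_\theta(x)+O(\eta G(x))$, which completes the proof.

\section{Proofs of corollaries to Theorem \ref{thm1}}

In this section $\theta(n)\ge n$, so that $b(n)\ll1/n$. By Theorem \ref{thm1}, the limit \eqref{limit} is finite if and only if $A(x)$ is bounded, in which case $B(x)\sim c_\theta x/\log x$ with $c_\theta>0$.

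\subsection{Proof of Corollary \ref{cor1}}
Let $\Delta_j=\Delta(2^j)$. Monotonicity gives $\Delta_j\ll\Delta(m)\ll\Delta_{j+1}$ for $2^j\le m\le2^{j+1}$, so the stated condition means that $\sum_{j\ge1}\Delta_j/j^2<\infty$. By Lemma \ref{cheb},
$$A(2^j)-A(2^{j-1})\ll\frac{B(2^j)}{2^j}\cdot\frac{\Delta_j}j\ll A(2^j)\frac{\Delta_j}{j^2}.$$
If the condition holds, then $A(2^j)/A(2^{j-1})=1+O(\Delta_j/j^2)$ for large $j$, and $A$ is bounded.

Conversely, let $A$ be bounded. If $N$ is large and $\theta(N)\ge N^4$, then $A(N^2)-A(N)\ge\sum_{N<n\le N^2}1/(2n)\gg1$. This can happen only for finitely many $N$, so $\lambda\ll\log2n$. Hence $A(2^{j+1})-A(2^j)\gg\Delta_j/j^2$ for large $j$, and the condition follows.

\subsection{Proof of Corollary \ref{cor2}}
We have $b(n)\asymp\rho(n)(1+\log g(n))$. Put
$$\nu_p=\sum_{k\ge1}\frac{\log g(p^k)}{p^k\log p},\qquad U(p)=1-\sum_{\theta(n)<p}\rho(n).$$
Since $\theta(n)\ge n$, the value of $U(p)$ is unchanged if $\theta$ is replaced by $\theta_N$ with $N\ge p$. For the function $\theta_p$, Lemma \ref{ident}(ii) gives $U(p)=\sum_{\theta_p(n)\ge p}\rho(n)$. The terms with $n\le\sqrt p$ are $\ll b(n)/\log p$, and the others are $\ll1/(n\log n)$. With \eqref{trunc}, we obtain $U(p)\ll A(p)/\log p$. Lemma \ref{ident}(iv), applied to $\theta_N$, now yields
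$$A(N)\ll1+\sum_{n\le N}\rho(n)\sum_{p^k\|n}\log g(p^k)\ll1+\sum_{p\le N}\nu_pA(p).$$
If $\sum_p\nu_p<\infty$, the primes beyond a suitable fixed point contribute at most $A(N)/2$ to this bound. Thus $A$ is bounded.

Conversely, let $A$ be bounded. Then $\sum_{\theta(n)>n^2}1/n<\infty$, so for large $p$
$$U(p)\ge\sum_{p<n\le p^2,\ \theta(n)\le n^2}\rho(n)\gg\frac1{\log p}.$$
Also $U(p)>0$ for every $p$, since $\cB$ contains all powers of $2$. Lemma \ref{ident}(iv) gives $\sum_p\nu_p\ll\sum_n\rho(n)\log g(n)<\infty$.

\subsection{Proof of Corollary \ref{cor3}}
All constants here are absolute. By Lemma \ref{cheb}, we only need to show that $G(x)\gg A(x)$. Every member of $\cB$ up to $N^2$ lies in $\cB_{\theta_N}$, because $mp\le N^2$ and $m>N$ imply $p<m$. Thus \eqref{trunc} gives
\begin{equation}\label{doubling}
A(N^2)\ll A(N)\qquad(N\ge2).
\end{equation}
Let $\delta\in(0,1/4)$ be a small constant and $N=x^\delta$. By \eqref{lower}, we may assume $N\ge e$. Put $\theta'(n)=\min(\theta(n),N^2)$ for $n\le N$ and $\theta'(n)=n$ for $n>N$. Then $\cB_{\theta'}\subset\cB$, the two sets agree up to $N$, and in that range $b(n)$ changes by a bounded factor. For the function $\theta'$ we therefore have
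$$R(x)\ll\delta^2A(N)+1,\qquad M(x)\ll A(N),\qquad S_\delta(x)=0.$$
By \eqref{mertens}, $c_{\theta'}(x)\ge\kappa_1A(N)-O(1)$, where $\kappa_1>0$ does not depend on $\delta$. Proposition \ref{main} with $\eta=\delta$ shows that
$$G(x)\ge\kappa_1A(N)-O(\delta A(N)+1).$$
If $\delta$ is small enough, this and \eqref{lower} give $G(x)\gg A(N)$. Finally, $A(N)\gg A(x)$ by \eqref{doubling}.

\section{Proofs of Corollary \ref{cor4} and Proposition \ref{example}}

\subsection{Proof of Corollary \ref{cor4}}
By \eqref{mertens}, $\max(0,a(n))\le o(1/n)+O(\rho(n))$. Since $|a(n)|=2\max(0,a(n))-a(n)$ and the series converges,
$$\sum_{\sqrt x<n\le x}b(n)=o\Big(1+\sum_{\sqrt x<n\le x}\frac1n\Big)=o\Big(1+\sup_{y\le x}G(y)\Big).$$
As $\Lambda\ll\log2n$, it follows that $R(x)=o(1+\sup_{y\le x}G(y))$. The first part of Lemma \ref{cheb} then shows that $G$ is bounded. Hence $R(x)\to0$, and the second part gives \eqref{limit}.

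\subsection{Proof of Proposition \ref{example}}
The set $\cB$ consists of $\cD$ and the distinct numbers $np^k$ with $n\in\cD$, $2n<p\le(2n)^\alpha$ and $k\ge1$. Up to $x$, there are $O(x^{2/3})$ of these with $k\ge2$, and $O(x/\log^2x)$ with $k=1$ and $n\le x^{1/(\alpha+1)}$. The condition $p>2n$ forces $n\le\sqrt x$ and, in that range, excludes $O(x/\log^2x)$ pairs $(n,p)$. The prime number theorem and partial summation give
$$B(x)-D(x)\sim\sum_{\substack{n\in\cD\\ x^{1/(\alpha+1)}<n\le\sqrt x}}\frac{x}{n\log(x/n)}\sim\frac{c_2x}{\log x}\int_{1/(\alpha+1)}^{1/2}\frac{dv}{v(1-v)},$$
and the integral equals $\log\alpha$.

To sum the series, write $a(n,y)$ for the value of $a(n)$ when $\theta(n)=y$. With $q$ running over primes, we have the telescoping identity
$$\frac1{n^s}\prod_{q\le y}\Big(1-\frac1{q^s}\Big)=\frac1{n^s}\prod_{q\le z}\Big(1-\frac1{q^s}\Big)+\sum_{y<p\le z}\sum_{k\ge1}\frac1{(np^k)^s}\prod_{q\le p}\Big(1-\frac1{q^s}\Big).$$
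Differentiating at $s=1$, with $y=2n$ and $z=(2n)^\alpha$, we obtain
$$c_\theta(x)=C\sum_{\substack{n\in\cD\\ n\le x}}a(n,2n)-C\sum_{\substack{n\in\cD\\ n\le x}}\ \sum_{\substack{2n<p\le(2n)^\alpha\\ k\ge1,\ np^k>x}}a(np^k,p).$$
The first term tends to $c_2$. By \eqref{mertens},
$$a(np,p)=-\frac{e^{-\gamma}\log n}{np\log p}+O\Big(\frac1{np\log p}\Big),\qquad a(np^k,p)=O\Big(\frac k{np^k}\Big)\quad(k\ge2).$$
These $O$-terms have a finite sum over all $n\in\cD$, $p>2n$ and $k$, so those with $np^k>x$ contribute $o(1)$. Since $\sum_{p>y}1/(p\log p)\sim1/\log y$, partial summation with $n=x^v$ shows that
$$\lim_{x\to\infty}c_\theta(x)=c_2+\frac{c_2}{e^\gamma-1}\int_{1/(\alpha+1)}^1\Big(\min\Big(1,\frac v{1-v}\Big)-\frac1\alpha\Big)\frac{dv}v.$$
This is the stated value of $c_\theta$. The strict inequality follows from Theorem \ref{thm3}, because the $n\in\cD$ with $(2n)^\alpha\le x$ contribute $\gg\log\log x$ to $W(x)$.

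\end{document}
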